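\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The Spectral Condition for 3d Cubic NLS]
{The Spectral Condition for the 3d Cubic Schr\"odinger Equation
without Numerics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the matrix Hamiltonian obtained by linearizing the three
dimensional cubic nonlinear Schr\"odinger equation about its ground
state. We give a short proof that it has no embedded eigenvalues and
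no endpoint resonances. The argument also excludes nonzero eigenvalues
in the spectral gap. It uses neither machine computation nor a
numerical approximation of the soliton.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The focusing cubic nonlinear Schr\"odinger equation (NLS) in
$\R\times\R^3$,
\begin{equation}\label{e:nls}
  i\psi_t+\Delta\psi+|\psi|^2\psi=0,
\end{equation}
has the soliton solution $e^{it}R(\bx)$, where the \emph{ground state}
$R$ is the positive, radial, decaying solution of
\begin{equation}\label{e:sol}
  -\Delta R+R=R^3 .
\end{equation}
Other values of the soliton parameter are obtained by scaling. This
soliton is unstable, and the study of the solutions that stay near it
rests on dispersive estimates for the linearized flow
\cite{Schlag,ES}. Those estimates require that the linearized operator
have no eigenvalues in its essential spectrum, and no resonances at the
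endpoints.

Marzuola and Simpson \cite{MS} gave a numerically assisted proof of
both facts, by testing the positivity of a virial form proposed by
G.~Perelman; see also \cite{AS}. A second route to the endpoints, due
to Perelman and Schlag \cite{Schlag}, goes through a \emph{gap
property} of two scalar operators. That property was checked
numerically in \cite{DS}. It was proved with accurate approximations
of $R$ by Costin, Huang and Schlag \cite{CHS} for radial functions,
and by Li and Yang \cite{LY1} in general. Li and Yang \cite{LY2} also
gave a rigorous computer assisted proof that there are no embedded
eigenvalues.

Away from the endpoints, analytic arguments are now available. Collot,
Germain and Pacherie \cite{CGP} excluded embedded eigenvalues in one
dimension by propagating the signs of an eigenfunction inward from
infinity. Kim \cite{Kim} excluded non-endpoint embedded eigenvalues in
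all dimensions, for all energy subcritical and critical powers. His
result does not address the endpoints. To our knowledge, every earlier
treatment of the endpoints for \eqref{e:nls} depends on numerics or on
a high precision approximation of $R$. In this work we prove the whole
statement by hand.

\subsection{Main Results}

Linearizing \eqref{e:nls} about $e^{it}R$ leads to the matrix
Hamiltonian
\[
  \calH=\begin{pmatrix}-\Delta+1-2R^2&-R^2\\ R^2&\Delta-1+2R^2\end{pmatrix},
\]
with essential spectrum $(-\infty,-1]\cup[1,\infty)$. An
\emph{endpoint resonance} is a solution of $\calH\Psi=\pm\Psi$ with
$\Psi\notin L^2$ and $(1+|\bx|)^{-\sigma}\Psi\in L^2$ for all
$\sigma>\frac12$. We use the terminology of \cite{MS}.

\begin{defn}
The \emph{spectral condition} holds if $\calH$ has no eigenvalue in
$(-\infty,-1]\cup[1,\infty)$ and no endpoint resonance.
\end{defn}

\begin{thm}\label{t:main}
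The 3d cubic equation \eqref{e:nls}, linearized about its ground state,
satisfies the spectral condition. More precisely, let
$\mu\in\R\setminus\{0\}$ and let $\calH\Psi=\mu\Psi$ in the sense of
distributions. Then $\Psi=0$ in each of the following cases:
\begin{enumerate}
\item $|\mu|>1$ and $\Psi\in L^2$;
\item $|\mu|\le1$ and $(1+|\bx|)^{-3/2}\Psi\in L^2$.
\end{enumerate}
\end{thm}

No symmetry is assumed of $\Psi$. Case (2) covers endpoint eigenvalues,
endpoint resonances, and nonzero eigenvalues in the gap.

The proof has two ingredients. The first is a pair of monotonicity
properties of $R$ (Lemma \ref{l:mono}), from which all the constants we
need follow. The second is a factorization of the radial problem
through the function $r^2R$ (Lemma \ref{l:fact}). Its middle factor is
a Schr\"odinger operator with an explicit \emph{positive} potential. In
the radial sector, case (1) then follows from the maximum principle and
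case (2) from a weighted Hardy inequality.

\begin{rem}
Our proof of case (1) follows the strategy of \cite{CGP,Kim}, and for
nonradial functions it is essentially Kim's argument. Repeated
factorization of the linearized operator goes back to \cite{CGNT} in
one dimension; see also \cite{Martel}. Kim applies it to the radial
problem with the weight $(rR)^{-1}\int_0^r\rho^2R^2\,d\rho$, and proves
that the middle factor is nonnegative from the variational
characterization of $R$. The weight $r^2R$ makes that step unnecessary.
This choice and the proof of case (2) are the contributions of the
present work. None of the spectral results cited above is used.
\end{rem}

\subsection{Organization of Results}

Section \ref{s:ground} contains the inequalities for $R$. In Section
\ref{s:lin} we separate variables and factor the radial operator. We
prove case (1) of Theorem \ref{t:main} in Section \ref{s:emb} and case
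(2) in Section \ref{s:end}. Section \ref{s:disc} comments on the scope
of the method.

\section{Properties of the Ground State}\label{s:ground}

We take as known that $R$ is smooth, that $R'(r)<0$ for $r=|\bx|>0$,
and that $R$ and its derivatives decay exponentially \cite{BL}. We also
use the following form of Levinson's theorem
\cite[Ch.~3, Thm.~8.1]{CL}. If the constant matrix $M_0$ has distinct
eigenvalues $\nu_j$, with eigenvectors $p_j$, and $M_1$ is continuous
and integrable on $[1,\infty)$, then $X'=(M_0+M_1(r))X$ has a basis of
solutions $e^{\nu_jr}(p_j+o(1))$ as $r\to\infty$.

Set
\[
  y=rR,\qquad Y=r^2R,\qquad s=-\frac{y'}{y},\qquad m=-\frac{R'}{rR}.
\]
Since $y''=(1-R^2)y$, Levinson's theorem shows that $e^ry$ has a
positive limit and that $s\to1$. Since $s'=s^2-1+R^2$, all derivatives
of $s$ tend to zero. The function $m$ is smooth, even and positive, and
it tends to zero. By \eqref{e:sol},
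\begin{equation}\label{e:m}
  rm'+3m=r^2m^2+R^2-1 .
\end{equation}

\begin{lem}\label{l:mono}
The function $m$ is nonincreasing, $m/R$ is nondecreasing, and
$m(0)\ge2$.
\end{lem}

\begin{proof}
Differentiating \eqref{e:m} and using $(Y^2)'=(4/r-2rm)Y^2$, we get
\begin{equation}\label{e:m2}
  (Y^2m')'=2Y^2m\,(m-R^2).
\end{equation}
Suppose that $m'>0$ on a maximal interval $(r_1,r_2)$, $r_1\ge0$. The
interval is bounded, because $m>0$ and $m\to0$. The function $Y^2m'$ is
positive on it and vanishes at both ends. Its derivative is therefore
positive at some point and negative at a later one. This contradicts
\eqref{e:m2}, since $m-R^2$ increases on $(r_1,r_2)$. Thus $m'\le0$.

Next, consider the Pohozaev type function
\[
  N=Y^2(m'+rm^2)=Y^2R\,(m/R)' ,
\]
which vanishes at $0$ and at infinity. By \eqref{e:m},
$(Y^2rm^2)'=Y^2m(2R^2-2-m)$. Adding \eqref{e:m2} gives
\[
  N'=Y^2m\,(m-2).
\]
As $m$ is nonincreasing, $N'$ can change sign only from positive to
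negative. Hence $N\ge0$. If $m(0)<2$, then $N'<0$ for all $r>0$, which
is impossible.
\end{proof}

We restate this in terms of the quantities
\[
  a=r^2m,\qquad \xi=a-1=rs,\qquad b=y^2,\qquad E=\xi^2-r^2+\frac b2 .
\]
A dot will denote $r\frac{d}{dr}$. From \eqref{e:m},
\begin{equation}\label{e:dots}
  \dot b=-2\xi b,\qquad
  \dot a=a^2-a+b-r^2=\xi+\frac b2+E,\qquad
  \dot E=2aE-b .
\end{equation}

\begin{cor}\label{c:bounds}
Let $\beta=m(0)/2\ge1$. For all $r>0$,
\begin{gather}
  R^2\le\frac{7\beta}{(1+\beta r^2)^2},\qquad\text{and hence}\qquad
  b\le\frac74, \label{e:R}\\
  \frac{b}{4a}\le E\le\frac{b}{3a}, \label{e:E}\\
  b\ge a(3-2a). \label{e:b}
\end{gather}
Moreover, there is $r_*\le\beta^{-1/2}\le1$ such that $a<1$ on
$(0,r_*)$, $a>1$ on $(r_*,\infty)$, and $a'(r_*)>0$.
\end{cor}

\begin{proof}
By \eqref{e:m}, $R(0)^2=6\beta+1\le7\beta$. Integrating $(1/R)'=rm/R$
and using the monotonicity of $m/R$, we find
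\begin{equation}\label{e:recip}
  \frac{\beta r^2}{R(0)}\le\frac1R-\frac1{R(0)}\le\frac{a}{2R}.
\end{equation}
The first inequality gives \eqref{e:R}.

By \eqref{e:dots}, $(R^2E)'=-rR^4$, so
\[
  R^2E=\int_r^\infty\frac{R^3|R'|}{m}\,d\rho .
\]
Since $1/m$ is nondecreasing, the integral is at least $R^4/(4m)$.
Since $R/m$ is nonincreasing, it is at most $R^4/(3m)$. As
$R^2/m=b/a$, this is \eqref{e:E}.

The inequality $m'+rm^2\ge0$ reads $\dot a\ge a(2-a)$. Together with
\eqref{e:dots} it gives \eqref{e:b}. It also shows that $a'>0$ wherever
$a=1$, so $a$ takes this value at most once. Finally, $a(0)=0$, while
at $r=\beta^{-1/2}$ the inequalities \eqref{e:recip} give
$a\ge2(1-R/R(0))\ge1$.
\end{proof}

\section{Linearization about the Soliton}\label{s:lin}

Let $\Psi=(f,g)^T$ be as in Theorem \ref{t:main}. It is smooth by
elliptic regularity. Taking real and imaginary parts, we may assume
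that it is real. Exchanging $f$ and $g$ reverses the sign of $\mu$, so
we may assume $\mu>0$. The functions $u=f+g$ and $v=f-g$ satisfy
\[
  L_+u=\mu v,\qquad L_-v=\mu u,
\]
where $L_+=-\Delta+1-3R^2$ and $L_-=-\Delta+1-R^2$.

\subsection{Spherical Harmonics}

Fix a real spherical harmonic $\Theta$ of degree $k\ge0$, and let
\[
  U(r)=r\int_{S^2}u(r\theta)\Theta(\theta)\,d\theta,\qquad
  V(r)=r\int_{S^2}v(r\theta)\Theta(\theta)\,d\theta .
\]
These functions are smooth on $[0,\infty)$ and vanish at $0$. They
solve
\begin{equation}\label{e:sys}
  L_+^{(k)}U=\mu V,\qquad L_-^{(k)}V=\mu U,
\end{equation}
where
\[
  L_\pm^{(k)}=-\partial_r^2+\frac{k(k+1)}{r^2}+1-(2\pm1)R^2 .
\]
We must show that $U=V=0$. From now on, norms and inner products are
those of $L^2((0,\infty),dr)$.

\begin{lem}\label{l:asym}
There are $\alpha\in\R$ and $\epsilon>0$ such that $U-\alpha r^{-k}$,
$V-\alpha r^{-k}$, and each of their derivatives are
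$O(e^{-\epsilon r})$ as $r\to\infty$. If $\mu>1$ and $(U,V)\ne0$, then
$\alpha=0$ and, after multiplying $(U,V)$ by a constant,
\begin{equation}\label{e:asym}
  e^{\gamma r}(U,V,V',V'')\to(-1,1,-\gamma,\gamma^2),\qquad
  \gamma=\sqrt{1+\mu}.
\end{equation}
\end{lem}

\begin{proof}
The functions $F=U+V$ and $G=U-V$ satisfy
\begin{align*}
  F''-\big(k(k+1)r^{-2}+1-\mu\big)F&=-R^2(2F+G),\\
  G''-\big(k(k+1)r^{-2}+1+\mu\big)G&=-R^2(F+2G).
\end{align*}
If $\mu>1$, Levinson's theorem applies with the exponents
$\pm i\sqrt{\mu-1}$ and $\pm\gamma$. The only solutions that are square
integrable at infinity are the multiples of the one with
$e^{\gamma r}(F,F',G,G')\to(0,0,-2,2\gamma)$. With \eqref{e:sys}, this
gives \eqref{e:asym}.

If $\mu\le1$, then $(1+r)^{-3/2}(F,G)\in L^2$, so the right hand sides
lie in $e^{-r}L^2$. By variation of constants, each of $F,G$ is a
solution of the corresponding homogeneous equation plus a term that
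decays exponentially with its derivative. The homogeneous solutions
grow or decay exponentially, except in the equation for $F$ when
$\mu=1$. There they are combinations of $r^{k+1}$ and $r^{-k}$. The
weighted bound rules out both exponential growth and $r^{k+1}$.

In both cases the higher derivatives are controlled by differentiating
the equations.
\end{proof}

In particular, $U,V\in H^1_0(0,\infty)$ when $k\ge1$. We will use
Hardy's inequality $\norm{\phi'}^2\ge\frac14\norm{\phi/r}^2$ on this
space, and the following classical fact. If $\phi_0''=q\phi_0$ and
$\phi_0$ has no zero in an open interval $I\subset(0,\infty)$, where
$|q|\le C(1+r^{-2})$, then
\begin{equation}\label{e:jacobi}
  \int_I(\phi'^2+q\phi^2)\,dr\ge0\qquad\text{for }\phi\in H^1_0(I).
\end{equation}
Indeed, for $\phi\in C_c^\infty(I)$ the integral equals
$\int\phi_0^2\,((\phi/\phi_0)')^2$, and such $\phi$ are dense.

\subsection{Factorization of the Radial Problem}

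Let $t=s-1/r=-Y'/Y$, and define
\[
  S=\partial_r+s=y\,\partial_r\,y^{-1},\qquad
  T=\partial_r+t=Y\,\partial_r\,Y^{-1}.
\]
Their formal adjoints are $S^*=-\partial_r+s$ and
$T^*=-Y^{-1}\partial_rY$, and $L_-^{(0)}=S^*S$. Also let
\begin{equation}\label{e:P}
  A=-\partial_r^2+\frac{P}{r^2},\qquad P=r^2+2a+6E .
\end{equation}
By \eqref{e:E}, $P>0$, and $P/r^2\to1$ at infinity.

\begin{lem}\label{l:fact}
As differential operators on $(0,\infty)$,
\[
  SL_+^{(0)}S^*=T^*AT-4mR^2 .
\]
\end{lem}

\begin{proof}
For $B=\pm\partial_r+\sigma$ and any potential $q$, expanding gives
\[
  B^*(-\partial_r^2+q)B
  =\partial_r^4-\partial_r\,(q+\sigma^2\mp3\sigma')\,\partial_r
  +(\text{multiplication by a function}).
\]
By \eqref{e:dots}, $r^2s'=\frac b2+E$, and $r^2t'=r^2s'+1$. Hence
\[
  r^2(1-3R^2+s^2+3s')-r^2(t^2-3t')=r^2+2a+6E=P .
\]
So the two sides of the claimed identity differ by a multiplication
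operator, and it suffices to compare them on the positive function $Y$.

We have $TY=0$, so the right side gives $-4mR^2Y$. On the left,
$S^*Y=-r(3R+2rR')$. From \eqref{e:sol}, $L_+R=-2R^3$ and
$L_+(rR')=2R^3-2R$. Therefore $L_+^{(0)}S^*Y=y(4+2R^2)$, and applying
$S$ gives $4yRR'=-4mR^2Y$.
\end{proof}

For a solution of \eqref{e:sys} with $k=0$, put
\[
  w=SV,\qquad \eta=\frac wY=\frac1r\Big(\frac Vy\Big)',\qquad
  z=Tw=Y\eta' .
\]
Then $S^*w=\mu U$ and $SL_+^{(0)}S^*w=\mu^2w$. By Lemma \ref{l:fact},
\begin{equation}\label{e:flux}
  -(YAz)'=\omega\eta,\qquad
  \omega=y^2(\mu^2r^2+4aR^2)>0 .
\end{equation}
Since $V/y$ is smooth and even, so is $\eta$. Thus $z=O(r^3)$ and
$Az=O(r)$ at the origin. At infinity, Lemma \ref{l:asym} gives
\begin{equation}\label{e:limits}
  w,\ z,\ Az\to\alpha,\qquad z'\to0 .
\end{equation}
In particular, $YAz$ vanishes both at $0$ and at infinity.

\section{Absence of Embedded Eigenvalues}\label{s:emb}

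Let $\mu>1$. We suppose that $(U,V)\neq0$, normalize it as in
\eqref{e:asym}, and derive a contradiction.

\subsection{Higher Harmonics}

Let $k\ge1$. Differentiating \eqref{e:sol} shows that $y_1=-rR'>0$
solves $L_+^{(1)}y_1=0$. By \eqref{e:jacobi},
\[
  L_-^{(k)}\ge L_+^{(k)}\ge L_+^{(1)}\ge0
\]
as quadratic forms on $H^1_0(0,\infty)$. By \eqref{e:asym}, there is a
maximal interval $(r_0,\infty)$, $r_0\ge0$, on which $UV<0$. One of
$U,V$ vanishes at $r_0$. Replace that function by zero on $(0,r_0)$. By
\eqref{e:sys}, the corresponding quadratic form then takes the value
$\mu\int_{r_0}^\infty UV\,dr<0$, a contradiction.

\subsection{The Zeroth Harmonic}

Let $k=0$. Since $z=V''+(s+t)V'+(s'+st)V$, \eqref{e:asym} gives
\[
  e^{\gamma r}z\to(\gamma-1)^2>0 .
\]
Also $\eta\to0$, because $\gamma>1$. Let $(r_0,\infty)$, $r_0\ge0$, be
the maximal interval on which $z>0$. There $\eta'>0$, and so $\eta<0$.
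By \eqref{e:flux}, $YAz$ increases to zero, so $Az<0$ on
$(r_0,\infty)$. But $z$ vanishes at $r_0$ and at infinity, so it has a
positive maximum in between. At that point $Az=-z''+Pz/r^2>0$, a
contradiction. This proves case (1) of Theorem \ref{t:main}.\qed

\section{Bilinear Forms and the Endpoints}\label{s:end}

Now let $0<\mu\le1$. In each of the harmonics $k=0,1$ we will subtract
a known function from the solution so that it vanishes at one chosen
point. One such condition is enough to make the relevant form
nonnegative.

\subsection{Comparison with an Explicit Potential}

\begin{lem}\label{l:sphere}
If $\phi\in H^1_0(0,\infty)$ and $\phi(\beta^{-1/2})=0$, then
\[
  \int_0^\infty\phi'^2\,dr\ge\frac{15}{7}\int_0^\infty R^2\phi^2\,dr,
  \qquad
  \int_0^\infty\Big(\phi'^2+\frac{2\phi^2}{r^2}\Big)dr
  \ge5\int_0^\infty R^2\phi^2\,dr .
\]
\end{lem}

\begin{proof}
The function $\phi_0=r^{k+1}(1-\beta r^2)(1+\beta r^2)^{-k-3/2}$ solves
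\[
  -\phi_0''+\frac{k(k+1)}{r^2}\phi_0
  =\frac{(2k+3)(2k+5)\beta}{(1+\beta r^2)^2}\,\phi_0 .
\]
(These are the classical solutions obtained from spherical harmonics on
$S^3$ by stereographic projection.) Its only positive zero is
$\beta^{-1/2}$. For $k=0,1$, apply \eqref{e:jacobi} on each side of
this zero, and then use \eqref{e:R}.
\end{proof}

\subsection{Higher Harmonics}

Let $k\ge1$. By \eqref{e:R}, $R^2\le7/(4r^2)$, so Hardy's inequality
gives
\begin{equation}\label{e:minus}
  \mu\inner UV=\inner{L_-^{(k)}V}{V}\ge\norm V^2+\tfrac12\norm{V/r}^2 .
\end{equation}
If $k\ge2$, set $\tilde U=U$. If $k=1$, set $\tilde U=U-cy_1$, with $c$
chosen so that $\tilde U(\beta^{-1/2})=0$. In the latter case
$\mu\inner{V}{y_1}=\inner{U}{L_+^{(1)}y_1}=0$. Thus, in both cases,
$L_+^{(k)}\tilde U=\mu V$ and $\inner{\tilde U}{V}=\inner UV$. Moreover,
\begin{equation}\label{e:plus}
  \mu\inner{\tilde U}{V}=\inner{L_+^{(k)}\tilde U}{\tilde U}
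  \ge\norm{\tilde U}^2 .
\end{equation}
For $k\ge2$ this follows from Hardy's inequality, since
$6+\frac14\ge\frac{21}4$. For $k=1$ it follows from Lemma
\ref{l:sphere}, since $5\ge3$. Adding \eqref{e:minus} and
\eqref{e:plus},
\[
  \norm{\tilde U}^2+\norm V^2+\tfrac12\norm{V/r}^2
  \le2\mu\inner{\tilde U}{V}\le\norm{\tilde U}^2+\norm V^2 .
\]
Hence $V=0$, and then $U=0$ by \eqref{e:sys}.

\subsection{A Weighted Hardy Inequality}

For $r>r_*$, where $\xi>0$, define
\[
  n=r^2+\frac b2,\qquad \zeta=\frac n\xi,\qquad
  \tau=\frac{bP\zeta}{r}.
\]
Note that $\tau/Y^2=Pn/(r^3\xi)\to1$ as $r\to\infty$. Let
\[
  \omega_1=y^2(r^2+4aR^2)=\frac{b}{r^2}(r^4+4ab)
\]
be the weight in \eqref{e:flux} for $\mu=1$.

\begin{prop}\label{p:hardy}
If $h\in C^1[0,\infty)$ and $h(r_*)=0$, then for every $\rho>r_*$,
\[
  \int_0^\rho\big(Py^2h'^2-\omega_1h^2\big)\,dr\ge\tau(\rho)h(\rho)^2 .
\]
\end{prop}

\begin{proof}
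\emph{The interval $(0,r_*)$.} Here $a<1$ and $r<1$. By \eqref{e:E} and
\eqref{e:b}, $E\ge(3-2a)/4$, so $P\ge\frac92-a\ge\frac72$. Let
$\phi=yh$ on $(0,r_*)$, extended by zero. Since $r_*\le\beta^{-1/2}$,
Lemma \ref{l:sphere} applies to $\phi$. Integrating by parts and using
$y''=(1-R^2)y$, we get
\begin{align*}
  \int_0^{r_*}Py^2h'^2\,dr
  &\ge\frac72\int_0^{r_*}\big(\phi'^2+(1-R^2)\phi^2\big)\,dr\\
  &\ge\int_0^{r_*}\Big(\frac72+4R^2\Big)\phi^2\,dr
  \ge\int_0^{r_*}\omega_1h^2\,dr .
\end{align*}

\emph{The interval $(r_*,\rho)$.} Completing the square,
\[
  Py^2h'^2-\omega_1h^2-(\tau h^2)'
  =Py^2\Big(h'-\frac{\zeta}{r}h\Big)^2+\frac{b}{r^2}\,Dh^2,
\]
where, because $\dot b=-2\xi b$,
\[
  D=P\big[(2\xi+1)\zeta-\dot\zeta-\zeta^2\big]-\dot P\zeta-r^4-4ab .
\]
As $r\downarrow r_*$ we have $\tau=O((r-r_*)^{-1})$, so $\tau h^2\to0$.
It therefore suffices to prove that $D\ge0$.

From \eqref{e:dots} we have $\dot n=2n-ab$ and
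$\dot\xi=\xi+\frac b2+E$. Using also $r^2=\xi^2+\frac b2-E$, we compute
\begin{align*}
  (2\xi+1)\zeta-\dot\zeta-\zeta^2
  &=n+\frac{ab}{\xi}+\frac{n}{\xi^2}\Big(2E-\frac b2\Big),\\
  \dot P&=2a\xi+4(3aE-b).
\end{align*}
By \eqref{e:E}, $2E-\frac b2\ge-\frac{b\xi}{2a}$ and $\dot P\le2a\xi$.
Hence
\[
  D\ge(P-2a)n-r^4+\frac{Pb\,(2a^2-n)}{2a\xi}-4ab .
\]
Since $n\ge r^2$, we have $(P-2a)n-r^4\ge6En\ge\frac{3bn}{2a}$. This
gives
\begin{equation}\label{e:D}
  \frac{2a}{b}\,D\ge\Big(\frac P\xi-3\Big)(2a^2-n)-2a^2 .
\end{equation}
Now $P=a^2+1+\frac b2+5E\ge a^2+1$, and $n=\xi^2+b-E\le\xi^2+2$ by
\eqref{e:R}. With $a=\xi+1$, these bounds become
\[
  \frac P\xi-3\ge\frac{\xi^2-\xi+2}{\xi}>0,\qquad
  2a^2-n\ge\xi(\xi+4)>0 .
\]
So the right side of \eqref{e:D} is at least
\[
  (\xi^2-\xi+2)(\xi+4)-2(\xi+1)^2
  =(\xi-1)^2(\xi+2)+(\xi^2-3\xi+4)>0 . \qedhere
\]
\end{proof}

\subsection{The Zeroth Harmonic}

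Let $k=0$, and set $c=\eta(r_*)$ and $h=\eta-c$. Multiply
\eqref{e:flux} by $h$ and integrate by parts twice over $(0,\rho)$.
Since $Yh'=z$, we obtain
\[
  \int_0^\rho z'^2\,dr+\int_0^\rho\big(Py^2h'^2-\omega h^2\big)\,dr
  =\big[Yh\,Az+zz'\big]_{r=\rho}+c\int_0^\rho\omega h\,dr .
\]
As $\mu\le1$, we have $\omega\le\omega_1$. For $\rho>r_*$, Proposition
\ref{p:hardy} then gives
\begin{equation}\label{e:final}
  \int_0^\rho z'^2\,dr-c\int_0^\rho\omega h\,dr
  \le\big[Yh\,Az+zz'-\tau h^2\big]_{r=\rho}.
\end{equation}
Let $\rho\to\infty$. By \eqref{e:limits}, $Yh=w-cY\to\alpha$, so the
right side of \eqref{e:final} tends to $\alpha^2+0-\alpha^2=0$. Since
$YAz$ vanishes at both ends, \eqref{e:flux} gives
$\int_0^\infty\omega\eta\,dr=0$. Therefore
\[
  \int_0^\infty z'^2\,dr+c^2\int_0^\infty\omega\,dr\le0 .
\]
It follows that $c=0$ and, since $z(0)=0$, that $z=0$. Thus $\eta=0$
and $w=0$. Finally $\mu U=S^*w=0$ and $\mu V=L_+^{(0)}U=0$. This proves
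case (2) and completes the proof of Theorem \ref{t:main}.\qed

\section{Discussion}\label{s:disc}

The proof avoids the radial gap property of $L_+$. That property is
delicate: the computations of \cite{DS} indicate that it fails for the
nonlinearity $|\psi|^{2\sigma}\psi$ once $\sigma$ drops below about
$0.914$. For the matrix operator, the two factors $S$ and $T$ produce
the repulsive term $(2a+6E)/r^2$ in \eqref{e:P}. This leaves enough
room for the rough bounds of Corollary \ref{c:bounds} to suffice.

We make no claim about the radial gap property itself, or about the
coercivity of the virial form used as a tool in \cite{MS}. Our
constants are specific to the 3d cubic equation. For other dimensions
and powers, \cite{Kim} settles the interior of the essential spectrum.
The endpoints must depend on the equation, since the 1d cubic problem
has an endpoint resonance \cite{CGNT}.

\end{document}
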